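# Minimal maps of the pseudo-circle with arbitrary measurable dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boroński, Kennedy, Liu and Oprocha proved that the pseudo-circle admits a minimal noninvertible map. We show that every aperiodic zero-dimensional system, invertible or not, is realized together with all its invariant measures by such a map, with any prescribed irrational rotation number. Invertible systems are also realized by minimal homeomorphisms. In particular, the Jewett–Krieger theorem holds on the pseudo-circle, and every entropy and every metrizable Choquet simplex occurs. There is also a strictly ergodic map for which the preimage of almost every point is a pseudo-arc.

## 1. Introduction

A *system* is a continuous surjection $S$ of a nonempty compact metric space $Y$. We write $M(S)$ for its simplex of invariant probability measures. A Borel set is *full* if it has measure one for every $\mu\in M(S)$. *Strictly ergodic* means minimal and uniquely ergodic.

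Systems $(Y,S)$ and $(X,f)$ are *equivalent* if there is a Borel isomorphism $\Phi$ between full forward invariant subsets such that $\Phi S=f\Phi$ and $\Phi_*:M(S)\to M(f)$ is an affine homeomorphism. This is the notion used by Downarowicz [D2]. By the variational principle it preserves topological entropy.

For positive integers $d_0,d_1,\dots$, all hereditarily indecomposable inverse limits of circles with bonding maps of degrees $d_n$ are homeomorphic (Fearnley [F1, F2]; see also [BK, §5.2]). These continua are the *pseudo-solenoids*. The case $d_n\equiv1$ is Bing's *pseudo-circle*. Its nondegenerate proper subcontinua are pseudo-arcs [Bi].

### Known results

- Handel [H] constructed a minimal homeomorphism of the pseudo-circle. It has zero entropy. Boroński, Clark and Oprocha [BCO] showed that it is uniformly rigid and weakly mixing.
- Boroński, Kennedy, Liu and Oprocha [BKLO] constructed a minimal noninvertible map of the pseudo-circle by modifying Handel's map along one orbit. Their map has zero entropy, and exactly one point has more than one preimage.
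- Every entropy is realized by minimal homeomorphisms of certain other hereditarily indecomposable continua, the pseudo-suspensions [BCO]. Pseudo-solenoids admit minimal homeomorphisms (see [BKw]).
- Every entropy is realized by homeomorphisms of the pseudo-arc (Boroński, Činč and Oprocha [BČO]). These cannot be minimal.
- Béguin, Crovisier and Le Roux constructed one-dimensional minimal sets of positive entropy in the sphere [BCL1], and strictly ergodic models on the torus for ergodic systems with an irrational eigenvalue [BCL2]. All these systems have an irrational rotation as a factor.
- Without prescribing a connected phase space, one has the strictly ergodic models of Jewett and Krieger [J, Kr] and of Rosenthal [R], and the minimal models of Downarowicz [D2].

### New results

Let $\mathbb T=\mathbb R/\mathbb Z$, $\mathbb A=\mathbb T\times[-1,1]$ and $T_\alpha(x,t)=(x+\alpha,t)$.

**Theorem A.** *Let $(Y,S)$ be a zero-dimensional system without periodic points, and let $\alpha$ be irrational. There are a pseudo-circle $P\subset\operatorname{int}\mathbb A$ and a continuous surjection $F:\mathbb A\to\mathbb A$ with $F^{-1}(P)=P$ such that the following hold for $f=F|_P$.*

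1. *$f$ is minimal.*
2. *$(P,f)$ is equivalent to $(Y,S)$.*
3. *If $S$ is invertible, then $F$ is a homeomorphism. Otherwise $f$ is noninvertible.*
4. *$F$ is a uniform limit of conjugates of $T_\alpha$, and every point has rotation number $\alpha$. On $\mathbb A\setminus P$ it is conjugate to $T_\alpha$ restricted to $\{t\ne0\}$.*
5. *Every fibre $f^{-1}(x)$ is a point or a pseudo-arc.*

**Corollary B.**

1. *Every zero-dimensional system without periodic points is equivalent to a minimal noninvertible map of the pseudo-circle.*
2. *Every ergodic measure-preserving transformation of a nonatomic standard probability space is isomorphic to a strictly ergodic noninvertible map of the pseudo-circle. If it is invertible, it is also isomorphic to a strictly ergodic homeomorphism of the pseudo-circle.*
3. *Every $h\in[0,\infty]$ is the entropy of a strictly ergodic, topologically mixing map of the pseudo-circle. Every nonempty metrizable Choquet simplex is $M(f)$ for a minimal map $f$ of the pseudo-circle. In both statements the map can be chosen invertible or noninvertible.*
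4. *There is a strictly ergodic map of the pseudo-circle for which the preimage of almost every point is a pseudo-arc.*
5. *Up to equivalence, the minimal homeomorphisms of the pseudo-circle are exactly the zero-dimensional homeomorphisms without periodic points.*

In item 4, measure cannot be replaced by category: for every minimal map, a residual set of points has exactly one preimage [KST].

**Theorem C.** *Let $(Y,S)$ be as in Theorem A. Every pseudo-solenoid carries a minimal map that is equivalent to $S$, and that is invertible if and only if $S$ is.*

To my knowledge, no minimal map of the pseudo-circle with positive entropy, or with topological mixing, was known before.

**Method.** We build an inverse limit of circles. On each circle the dynamics is approximated by a relation containing the graph of the rotation by $\alpha$. The relation is thick enough to carry orbits of $S$ and thin enough to control all invariant measures. Its orbits are closed under maximum and minimum. This lets us join two orbit segments by a path of orbit segments that are almost concatenations of the two. We traverse these paths crookedly to define the next bonding map.

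Writing orbits into towers comes from the Jewett–Krieger theorem and the Denjoy–Rees technique [BCL1]. Maxima and minima of orbits are familiar from Aubry–Mather theory. The crookedness criterion goes back to Bing and Brown [Bi, Br]. Section 5 adapts ideas of Anosov–Katok [AK], Handel [H] and Barge–Martin [BM].

## 2. Preliminaries

Fix $(Y,S)$ and $\alpha$ as in Theorem A. Fix also points $y_1,y_2,y_3\in Y$. If $S$ is noninvertible, choose them with $y_1\neq y_2$ and $Sy_1=Sy_2=y_3$. We write $\vee$, $\wedge$ and $\operatorname{med}$ for maximum, minimum and median, taken coordinatewise on sequences.

### 2.1. Crooked functions

A continuous real function $g$ on an interval is *$\eta$-crooked* if for all $a<b$ in its domain there are $a\le s\le t\le b$ with
$$|g(s)-g(b)|\le\eta,\qquad |g(t)-g(a)|\le\eta .$$
Restricting or reversing the domain preserves this property. Adding a function of oscillation at most $\eta'$ gives an $(\eta+\eta')$-crooked function. If $\psi$ is uniformly continuous, then $\psi\circ g$ is $\eta$-crooked whenever $g$ is sufficiently crooked. It is classical that $\eta$-crooked surjections of $[0,1]$ exist for every $\eta>0$ [Bi, BK].

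**Lemma 1.** *(a) Let $g\ge0$ be continuous. Suppose a locally finite set of zeros of $g$ cuts its domain into intervals on which $g$ is $\eta$-crooked. Then $g$ is $\eta$-crooked.*

*(b) For every nondegenerate compact interval $I$ and all $r,\eta>0$, there is an $\eta$-crooked surjection $I\to[0,r]$ vanishing at both endpoints.*

*Proof.* (a) Let $a<b$. If $g(a)=g(b)$, take $s=t=a$. Otherwise let $b'$ be the first point of $[a,b]$ with value $g(b)$, and $a'$ the last point of $[a,b']$ with value $g(a)$. On $(a',b')$ the function lies strictly between these two values, so it is positive. Thus $[a',b']$ lies in one piece, and we use crookedness there.

(b) Restrict a crooked surjection to an interval whose endpoints have values $0$ and $r$. After a possible reversal, this gives an $\eta$-crooked path $c$ from $0$ to $r$. Follow $c$ by its reverse, and apply (a) to $r$ minus the resulting function. ∎

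### 2.2. Phases

A *$\xi$-phase* is a locally constant map $\theta:Y\to\mathbb T$ with $\operatorname{dist}(\theta(Sy),\theta(y)+\alpha)\le\xi$ for all $y$.

**Lemma 2.** *There are $\xi$-phases for every $\xi>0$. If $O\subset\mathbb T$ is open and $a<\operatorname{Leb}(O)$, then for all small $\xi$, every $\xi$-phase satisfies $\mu(\theta^{-1}O)>a$ for all $\mu\in M(S)$.*

*Proof.* We begin with the marker argument (compare [D2]). Fix $N>1/\xi$. Call a clopen set $U$ *sparse* if $U\cap S^{-j}U=\emptyset$ for $0<j<N$. If $U$ and $V$ are sparse, then so is
$$S^{-N}V\ \cup\ \Big(S^{-N}U\setminus\bigcup_{j=0}^{2N}S^{-j}V\Big).$$
A forward orbit that visits $U\cup V$ infinitely often also visits this set infinitely often. Since $S$ has no periodic points, finitely many sparse sets cover $Y$. By induction, some sparse set $V$ is visited by every forward orbit.

The hitting time $n(y)=\min\{j\ge0:S^jy\in V\}$ is locally constant. Put $\theta_0(y)=-n(y)\alpha$, and let $e(y)\in[0,1)$ represent $\theta_0(Sy)-\theta_0(y)-\alpha$ modulo 1. Then $e$ is locally constant and vanishes off $V$. Set
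$$\theta=\theta_0+\sum_{j=0}^{N-1}\Big(1-\frac{j+1}N\Big)\,e\circ S^j .$$
Modulo 1 we have $\theta\circ S-\theta-\alpha=\frac1N\sum_{j<N}e\circ S^j\in[0,1/N)$. So $\theta$ is a $\xi$-phase.

As $\xi\to0$, every weak* limit of measures $\theta_*\mu$ is invariant under rotation by $\alpha$, hence is Lebesgue measure. This gives the second assertion. ∎

### 2.3. Rules, words and codes

A *lift* is a continuous map $p:\mathbb R\to\mathbb R$ with $p(x+1)=p(x)+1$. We use the same letter for the induced circle map.

A *rule* is an open set $R\subset\mathbb R^2$ such that:

- $R+(1,1)=R$;
- $R$ contains the line $b=a+\alpha$ and lies in the strip $|b-a-\alpha|<1/4$;
- $R$ is closed under $\vee$ and $\wedge$.

We also regard $R$ as a relation on $\mathbb T$. A *width* of $R$ is a number $\delta>0$ such that $R$ contains the strip $|b-a-\alpha|\le\delta$. By compactness every rule has a width.

For any relation $R\subset\mathbb R^2$, an *$R$-word* is a real sequence $u=(u_0,u_1,\dots)$ with $(u_k,u_{k+1})\in R$ for all $k$. We write $|u|$ for its length. If $R$ is a rule, the $R$-words of a given length are closed under $\vee$ and $\wedge$.

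A *section* of a rule $R$ is a lift $q$ with $(q(x),q(x+\alpha))\in R$ for all $x$. The $R$-words $(q(x+k\alpha))_k$ are called *$q$-words*.

An *$R$-code* is a locally constant map $\phi:Y\to\mathbb T$ with $(\phi(y),\phi(Sy))\in R$ for all $y$. A *$\phi$-word* is an $R$-word with $u_k\equiv\phi(S^ky)\pmod1$ for some $y$. Its letters modulo 1 determine it up to adding one integer to all letters. The code has *drift $\rho$* if every $\phi$-word satisfies
$$|u_k-u_j-(k-j)\alpha|\le1+\rho|k-j|.$$

**Lemma 3.** *Let $R$ be a rule of width $\delta$. Let $u,v$ be $R$-words of length $h$ with $|u_k-k\alpha|\le A$ and $|v_k-k\alpha|\le A$ for all $k$. There is a path of $R$-words $z(s)$, $-A/\delta\le s\le h+A/\delta$, from $u$ to $v$, such that $z_k(s)$ always lies between $u_k$ and $v_k$, and*
$$z_k(s)=v_k\ \text{ for }k\le s-A/\delta,\qquad z_k(s)=u_k\ \text{ for }k\ge s+A/\delta .$$

*Proof.* The sequences $r_k^\pm(s)=k\alpha\pm\delta(k-s)$ are $R$-words. Put
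$$z(s)=(u\wedge v)\vee\big(u\wedge r^+(s)\big)\vee\big(v\wedge r^-(s)\big).$$
Then $u\wedge v\le z(s)\le u\vee v$. If $k\ge s+A/\delta$, then $r_k^-(s)\le u_k\le r_k^+(s)$, so $z_k(s)=u_k$. The other case is symmetric. ∎

### 2.4. Towers

Let $0<\beta<1/4$ and $B=[0,\beta]$. The first return map of the rotation to $[0,\beta)$ is an exchange of finitely many intervals. Hence $B$ is tiled by finitely many nondegenerate closed intervals $B_i$, with *heights* $h_i$, such that:

- the *levels* $B_i+k\alpha$, $0\le k<h_i$, tile $\mathbb T$;
- the intervals $B_i+h_i\alpha$ tile $B$ modulo 1.

Here to tile means to cover with disjoint interiors. Integer translates of levels are also called levels. All heights are at least
$$N(\beta)=\min\{k\ge1:\operatorname{dist}(k\alpha,\mathbb Z)\le\beta\},$$
which tends to infinity as $\beta\to0$.

### 2.5. Discrepancy

For a signed measure $\nu$ on $\mathbb T$, let $\|\nu\|$ be the supremum of $|\int g\,d\nu|$ over 1-Lipschitz functions with $|g|\le1$. This norm induces the weak* topology on probability measures.

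Given a code $\phi$, let $K=\phi_*M(S)$, a compact convex set. For a finite word $z$, let $[z]$ be the sum of the unit masses at its letters modulo 1, and put
$$D(z)=\operatorname{dist}\big([z],\,|z|K\big).$$
Since $K$ is convex, $D$ is subadditive under concatenation. Also $D(z)\le2|z|$, and moving one letter by $t$ changes $D$ by at most $\min(2,|t|)$.

Limits of empirical measures of longer and longer orbit segments are invariant. Therefore
$$D(u)/|u|\to0\quad\text{as }|u|\to\infty,\text{ uniformly over }\phi\text{-words}. \tag{1}$$

## 3. The inductive step

A word is *$\varepsilon$-dense* if every point of $\mathbb T$ is at distance less than $\varepsilon$ from one of its letters modulo 1.

**Proposition 4.** *Let $R$ be a rule of width $\delta$, let $0<\varepsilon\le1/4$, and let $\phi$ be an $R$-code with drift $\varepsilon\delta/400$. Let $\mathcal Q$ be a finite clopen partition of $Y$. There are a lift $p$ and a rule $R'$ with the following properties.*

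**(i)** *If $(a,b)\in\overline{R'}$, then*
$$(p(a),p(b))\in R,\qquad |b-a-\alpha|<\varepsilon,\qquad |p(b)-p(a+\alpha)|<\varepsilon .$$
*If $S$ is invertible, then also $|p(b-\alpha)-p(a)|<\varepsilon$.*

**(ii)** *$p$ is $\varepsilon$-crooked on every compact interval whose image has length at most $2$.*

**(iii)** *There is $L$ such that for every $R'$-word $x$ of length $L$, the word $p(x)$ is $\varepsilon$-dense and $D(p(x))<\varepsilon L$.*

**(iv)** *For every $\rho>0$ there are an $R'$-code $\phi'$ with drift $\rho$ and a clopen set $G\subset Y$ such that:*

- *$y_1,y_2,y_3\in G$, and $\mu(G)>1-\varepsilon$ for all $\mu\in M(S)$;*
- *$p\circ\phi'=\phi$ on $G$;*
- *points of $G$ with the same $\phi'$-value lie in the same atom of $\mathcal Q$.*

Note that $\rho$ in (iv) may be chosen after $p$ and $R'$. This is what allows the proposition to be iterated.

*Proof.* Put $\eta=\varepsilon/100$. Refine $\mathcal Q$ so that $\phi$ is constant on its atoms.

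For a height $h$, put $A=\eta\delta h$ and $e_k=\min(k,h-1-k)$ for $0\le k<h$. Call $k$ *central* if $e_k\ge3\eta h$. For large $h$, at most $7\eta h$ indices are not central.

Call a $\phi$-word $u$ of length $h$ *normalized* if
$$u_{h-1}-(h-1)\alpha\in[A/2,\,A/2+1).$$
Exactly one integer translate of each $\phi$-word is normalized. Since the drift is $\eta\delta/4$, normalized words satisfy
$$A/4-1\le u_k-k\alpha\le3A/4+2. \tag{2}$$

### Step 1. A section with the right statistics

Take towers so high that, for each height $h$, every normalized word satisfies $1\le u_k-k\alpha\le A$ and $D(u)\le\eta h$. This is possible by (1) and (2).

For the tower over $B_i$, choose one normalized word $u$ of length $h=h_i$. Choose a continuous function $\chi:B_i\to[0,A]$ that vanishes at the endpoints and equals $A$ on a proportion $1-\eta$ of $B_i$. Define
$$q(x+k\alpha)=u_k\wedge\big(x+k\alpha+\min\{\chi(x),\delta e_k\}\big),\qquad x\in B_i,\ 0\le k<h .$$
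This is the identity at the endpoints of levels, and on all bottom and top levels. So it extends to a lift $q$.

For fixed $x$, the right side is the minimum of two $R$-words. On the step from a top level to a bottom level, $q$ is the identity. Hence $q$ is a section of $R$.

If $\chi(x)=A$ and $k$ is central, then $q(x+k\alpha)=u_k$. So, outside a set of measure at most $8\eta$, the map $q$ agrees with the step function whose values on the levels are the letters of the chosen words. The distribution of that step function is a convex combination of the measures $[u]/|u|$, hence is within $\eta$ of $K$. Therefore $\operatorname{dist}(q_*\operatorname{Leb},K)\le17\eta$.

By unique ergodicity of the rotation and by (1), there is $C\ge1$ such that
$$D(z)\le18\eta|z|+C\quad\text{for all finite }q\text{-words and }\phi\text{-words }z. \tag{3}$$
Enlarge $C$ so that $|q(x)-x|\le C$. Since $q$ is onto, there is $\ell$ such that all $q$-words of length $\ell$ are $\eta$-dense. Choose $\lambda>0$ such that $q$ has oscillation at most $\eta$ on intervals of length $3\lambda$.

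We now discard these towers and take new ones. Choose $\beta<\min(\eta,\lambda/2)$ so small that
$$|b-a-\alpha|\le3\beta\ \Longrightarrow\ (q(a),q(b))\in R, \tag{4}$$
and so small that every $h\ge N(\beta)$ satisfies:

- $\eta h\ge\max(\ell,2C)$ and $A\ge4(C+5)$;
- the points $k\alpha$ with $k$ central meet every arc of $\mathbb T$ of length $\lambda/2$.

### Step 2. A crooked loop of words for each tower

Fix a tower with base $B_i$ and height $h$. Let $I$ be the closed middle third of $B_i$, let $x^*$ be its midpoint, and put $w_k=q(x^*+k\alpha)$ for $0\le k<h$.

The *name of $y$ of length $j$* is the sequence of atoms of $\mathcal Q$ containing $y,Sy,\dots,S^{j-1}y$. Since $S$ is onto, each name of length at most $h$ is a suffix of a name of length $h$.

**Claim.** There are a continuous map $\Gamma=(\Gamma_0,\dots,\Gamma_{h-1})$ from $I$ to the $R$-words of length $h$, and closed intervals $J_\tau\subset I$ indexed by the names $\tau$ of lengths $1,\dots,h$, with the following properties. The intervals may be points.

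- **(L1)** $\Gamma(t)\ge w$, with equality at both endpoints of $I$. If $e_k\le\eta h$, then $\Gamma_k\equiv w_k$.
- **(L2)** Each $\Gamma_k$ is $\eta$-crooked. If $k$ is central, then $\max\Gamma_k\ge w_k+3$.
- **(L3)** $D(\Gamma(t))\le39\eta h$ for all $t\in I$.
- **(L4)** Distinct names of equal length have disjoint intervals. If $\tau'$ is a suffix of $\tau$, then $J_\tau\subset J_{\tau'}$.
- **(L5)** If $|\tau|=h-k$, then $\Gamma_k,\dots,\Gamma_{h-1}$ are constant on $J_\tau$. If moreover $k$ is central, the value of $\Gamma_k$ there equals, modulo 1, the value of $\phi$ on the first atom of $\tau$.

To prove this, let $u^\sigma$ be the normalized word determined by a name $\sigma$ of length $h$. By (2) and the choice of $\beta$,
$$k\alpha-A\le w_k,\qquad w_k+3\le u^\sigma_k\le k\alpha+A .$$
Define the $R$-word
$$v^\sigma_k=u^\sigma_k\wedge\big(w_k\vee(k\alpha-2A+\delta e_k)\big).$$
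Then $w\le v^\sigma\le u^\sigma$. We have $v^\sigma_k=w_k$ if $e_k\le\eta h$, and $v^\sigma_k=u^\sigma_k$ if $k$ is central. Because we normalized at the last letter, the last $j$ letters of $v^\sigma$ depend only on the last $j$ atoms of $\sigma$.

List the names of length $h$ as $\sigma_1,\dots,\sigma_r$ in lexicographic order, reading from right to left. Names with a common suffix are then consecutive. Let $\Gamma^0$ be a path on $[0,r]$ with $\Gamma^0(0)=w$ and $\Gamma^0(j)=v^{\sigma_j}$, joining consecutive words by Lemma 3. Let $J^0_\tau$ be the convex hull of $\{j:\sigma_j\text{ ends with }\tau\}$.

These intervals satisfy (L4). The paths of Lemma 3 do not move a letter on which their endpoints agree, so (L5) holds for $\Gamma^0$ and the $J^0_\tau$.

In Lemma 3, the window $|k-s|<A/\delta=\eta h$ contains at most $3\eta h$ indices. Outside this window and the noncentral indices, each $\Gamma^0(t)$ agrees with a concatenation of at most two words covered by (3). Hence
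$$D(\Gamma^0(t))\le18\eta h+2C+2(3\eta h+7\eta h)\le39\eta h .$$

By Lemma 1(b), choose a surjection $c:I\to[0,r]$ that vanishes at both endpoints and is so crooked that every coordinate of $\Gamma=\Gamma^0\circ c$ is $\eta$-crooked. Then (L1)–(L3) hold.

If the image of a closed interval under $c$ contains a closed interval $J^0$, then some closed subinterval maps exactly onto $J^0$. So, by induction on $|\tau|$, we can choose $J_\tau$ with $c(J_\tau)=J^0_\tau$ and with the nesting required in (L4). This proves the Claim.

We write $I_i,x_i^*,w^i,\Gamma^i,J^i_\tau$ when the tower needs to be specified.

### Step 3. The lift $p$, and property (ii)

Let $\kappa_i:B_i\to B_i$ fix the endpoints, collapse $I_i$ to $x_i^*$, and be affine on the two remaining intervals. Define a lift $\kappa$ by $\kappa(x+k\alpha)=\kappa_i(x)+k\alpha$ on the levels. Then $|\kappa(x)-x|\le\beta$.

Let $U$ be the union of the intervals $I_i+k\alpha$, $0\le k<h_i$, and their integer translates. Define a 1-periodic function $\gamma$ to be zero off $U$, with
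$$\gamma(t+k\alpha)=\Gamma^i_k(t)-w^i_k\qquad(t\in I_i).$$
Put
$$p=q\circ\kappa+\gamma .$$
Thus $p(t+k\alpha)=\Gamma^i_k(t)$ for $t\in I_i$. By (L1), $\gamma$ is continuous and nonnegative, and it vanishes on top and bottom levels. By (L2) and Lemma 1(a), it is $\eta$-crooked on $\mathbb R$.

On an interval of length at most $\lambda$, the oscillation of $q\circ\kappa$ is at most $\eta$. So $p$ is $2\eta$-crooked there. On the other hand, every closed interval of length $\lambda$ contains a central level. By (L1) and (L2), its $p$-image has length at least 3. This proves (ii).

### Step 4. The rule $R'$, and properties (i) and (iii)

The following closed intervals and their integer translates are called *flats*:

- the base $B$;
- only when $S$ is noninvertible, the intervals $J^i_\tau+k\alpha$ with $1\le k<h_i$ and $|\tau|=h_i-k$.

The flats are pairwise disjoint, and there are finitely many modulo 1. By (L5), $p$ is constant on each flat of the second kind. Put
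$$E=\{(a,b):\ b=a+\alpha,\ \text{ or }a+\alpha\text{ and }b\text{ lie in the same flat}\}.$$
We first prove (i) and (iii) for $E$. Write $\hat B=B+\mathbb Z$.

*Property (i) for $E$.* Let $(a,b)\in E$. Clearly $|b-a-\alpha|\le\beta$.

Suppose $a+\alpha\in\hat B$. Then $a$ and $b-\alpha$ lie in top levels, while $a+\alpha$ and $b$ lie in bottom levels. So $p=q\circ\kappa$ at these four points. By (4), $(p(a),p(b))\in R$. By the choice of $\lambda$, both $|p(b)-p(a+\alpha)|$ and $|p(b-\alpha)-p(a)|$ are at most $\eta$.

Suppose $a+\alpha\notin\hat B$. Then $a$ lies in a level that is not a top level. So $p(a)$ and $p(a+\alpha)$ are consecutive letters of a $q$-word or of a word $\Gamma^i(t)$. Moreover $p(b)=p(a+\alpha)$, and $b=a+\alpha$ if $S$ is invertible. Thus (i) holds on $E$.

*Property (iii) for $E$.* Every finite $E$-word extends to an infinite one, $(x_j)$. Modulo 1, it behaves as follows.

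- $x_{j+1}\in\hat B$ if and only if $x_j+\alpha\in\hat B$.
- If $x_j\in I_i+k\alpha$ with $k<h_i-1$, then $x_{j+1}\in I_i+(k+1)\alpha$. If $k=h_i-1$, then $x_{j+1}\in\hat B$.
- If $x_j\notin U$ and $x_j+\alpha\notin\hat B$, then $x_{j+1}=x_j+\alpha\notin U$.

Since the rotation is minimal, there is $N'$ such that any $N'$ consecutive letters include one in $\hat B$. Cut the word just before each letter in $\hat B$. Call the pieces between consecutive cuts *passes*. Up to integer translation, a pass $(x_0,\dots,x_{n-1})$ is of one of two kinds.

*First kind: $x_0\in I_i$.* Then $n=h_i$ and $x_k=t_k+k\alpha$ with $t_k\in I_i$. The points $t_{k-1}$ and $t_k$ are equal or lie in one interval $J^i_\tau$ with $|\tau|=h_i-k$. By (L5), $\Gamma^i_j(t_{k-1})=\Gamma^i_j(t_k)$ for all $j\ge k$. It follows that
$$p(x_k)=\Gamma^i_k(t_k)=\Gamma^i_k(t_0).$$
So the image of the pass is the single word $\Gamma^i(t_0)$. It satisfies (L3), and by (L1) it begins with a $q$-word of length $\ell$.

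*Second kind: $x_0\notin U$.* Then $x_k=x_0+k\alpha\notin U$ throughout the pass, and $n\ge N(\beta)$. Each $p(x_k)$ is within $\eta$ of $q(x_k)$. By (3), the image has discrepancy at most $19\eta n+C$.

In both cases the image of the pass is $2\eta$-dense and has discrepancy at most $39\eta n$. An $E$-word $x$ of length $L$ consists of complete passes and at most $2N'$ other letters. So for a sufficiently large $L$, which we now fix, $p(x)$ is $2\eta$-dense and
$$D(p(x))\le39\eta L+4N'<\varepsilon L .$$

*Thickening $E$.* Let $\pi$ be a nondecreasing lift that collapses each flat to a point and makes no other identifications. Put
$$R_\xi=\{(a,b):|\pi(b)-\pi(a+\alpha)|<\xi\}.$$
This set is open, contains $E$, and is invariant under translation by $(1,1)$. It is closed under $\vee$ and $\wedge$ because $\pi$ is nondecreasing.

Modulo translation, the sets $\overline{R_\xi}$ are compact and decrease to $E$ as $\xi\to0$. The same holds for the corresponding sets of words of length $L$. The conditions in (i) and (iii) are open, so they hold for $R'=R_\xi$ when $\xi$ is small. By (i), $R'$ lies in the strip $|b-a-\alpha|<1/4$. Hence it is a rule.

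### Step 5. The new code, and property (iv)

For the tower over $B_i$, an index $0\le k<h_i$ and a point $y\in Y$, let $\tau_k(y)$ be the name of $y$ of length $h_i-k$. Define a locally constant function $t^i_k:Y\to I_i$ as follows.

- If $S$ is noninvertible, $t^i_k(y)$ is the left endpoint of $J^i_{\tau_k(y)}$.
- If $S$ is invertible, $t^i_k(y)$ is the left endpoint of $J^i_\sigma$, where $\sigma$ is the name of $S^{-k}y$ of length $h_i$.

In both cases $t^i_k(y)\in J^i_{\tau_k(y)}$.

Choose a continuous function $\chi_i:B_i\to[0,\beta]$ that vanishes at the endpoints and equals $\beta$ on an open interval $O_i$ of length $(1-\eta)|B_i|$. For $x\in B_i$ put
$$g(x+k\alpha,y)=k\alpha+\operatorname{med}\big(x-\chi_i(x),\ t^i_k(y),\ x+\chi_i(x)\big).$$
The median lies between $x$ and $t^i_k(y)$. So $g(\cdot,y)$ maps each level into itself, and it fixes the endpoints of levels. Thus $g$ extends continuously to $\mathbb R\times Y$ with $g(a+1,y)=g(a,y)+1$, and $|g(a,y)-a|\le\beta$. We claim that
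$$\big(g(a,y),\,g(a+\alpha,Sy)\big)\in E\qquad\text{for all }a,y. \tag{5}$$

Write $a=x+k\alpha$ with $x\in B_i$. If $k=h_i-1$, then $g(a,y)+\alpha$ and $g(a+\alpha,Sy)$ lie in the same translate of $B$.

Now let $k<h_i-1$. If $S$ is invertible, then $t^i_k(y)=t^i_{k+1}(Sy)$, which gives (5). Otherwise both these points lie in $J=J^i_{\tau_{k+1}(Sy)}$, by (L4). The median is the nearest-point projection onto $[x-\chi_i(x),x+\chi_i(x)]$. This projection is either constant on $J$ or maps $J$ into $J$. Since $J+(k+1)\alpha$ is a flat, (5) follows.

Let $O\subset\mathbb T$ be the union of the sets $O_i+k\alpha$ with $k$ central. Then $\operatorname{Leb}(O)\ge1-8\eta$. Take a $\xi$-phase $\theta$ with $\xi\le\rho$. Since $3\cdot8\eta<1$, we can add a constant to $\theta$ so that $\theta(y_1),\theta(y_2),\theta(y_3)\in O$. Put
$$\phi'(y)=g(\theta(y),y)\bmod1,\qquad G=\theta^{-1}(O).$$
The map $\phi'$ is locally constant, and $G$ is clopen. For small $\xi$, Lemma 2 gives $\mu(G)>1-\varepsilon$ for all $\mu\in M(S)$.

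Lift the points $\theta(S^ky)$ to reals $\theta_k$ with $|\theta_{k+1}-\theta_k-\alpha|\le\xi$. By (5), uniform continuity of $g$ and openness of $R'$, the sequence $u_k=g(\theta_k,S^ky)$ is an $R'$-word when $\xi$ is small, uniformly in $y$. It satisfies
$$|u_k-u_j-(k-j)\alpha|\le2\beta+\xi|k-j|.$$
So $\phi'$ is an $R'$-code with drift $\rho$.

Finally, let $y\in G$, say $\theta(y)\in O_i+k\alpha$ with $k$ central. Then
$$\phi'(y)=t^i_k(y)+k\alpha\in J^i_{\tau_k(y)}+k\alpha .$$
By (L5), $p(\phi'(y))=\phi(y)$. The point $\phi'(y)$ lies in the interior of its level, so it determines $i$ and $k$. By (L4) it then determines $\tau_k(y)$, and hence the atom containing $y$. ∎

## 4. The inverse limit

Fix successively finer clopen partitions $\mathcal Q_n$ of $Y$ with mesh tending to zero. Let $R_0$ be the strip $|b-a-\alpha|<1/4$. By Lemma 2 it has codes of arbitrarily small drift.

Suppose $R_0,\dots,R_n$ and $p_0,\dots,p_{n-1}$ have been constructed. Write $p_{m,n}=p_m\circ\dots\circ p_{n-1}$, with $p_{n,n}$ the identity. We make three choices, in this order.

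First, choose $0<\varepsilon_n\le2^{-n-2}$ so that for all $m\le n$, all $a,b\in\mathbb T$ and all probability measures $\nu,\nu'$ on $\mathbb T$,
$$
\begin{aligned}
\operatorname{dist}(a,b)\le\varepsilon_n&\ \Longrightarrow\ \operatorname{dist}(p_{m,n}a,\,p_{m,n}b)\le2^{-n},\\
\|\nu-\nu'\|\le\varepsilon_n&\ \Longrightarrow\ \|(p_{m,n})_*(\nu-\nu')\|\le2^{-n}.
\end{aligned} \tag{6}
$$
Section 5 will impose further smallness conditions on $\varepsilon_n$, depending only on earlier stages.

Second, take a width $\delta_n$ of $R_n$ and an $R_n$-code $\phi_n$ with drift $\varepsilon_n\delta_n/400$. For $n\ge1$ we obtain it from (iv) of the previous stage, together with a set $G_{n-1}$.

Third, apply Proposition 4 to $R_n,\varepsilon_n,\phi_n,\mathcal Q_n$. This gives $p_n$ and $R_{n+1}$.

Let
$$X=\{x\in\mathbb T^{\mathbb N}:p_n(x_{n+1})=x_n\text{ for all }n\}.$$
This is a continuum, and all coordinate projections are onto. A subscript $n$ on a subset of $X$, or on a measure on $X$, denotes its $n$-th projection. By (6), for any constant $c$,
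$$x,x'\in X\ \text{ and }\ \operatorname{dist}(x_n,x'_n)\le c\,\varepsilon_n\text{ for all }n\quad\Longrightarrow\quad x=x'. \tag{7}$$

### 4.1. The space is hereditarily indecomposable

Otherwise there are intersecting subcontinua $V,W\subset X$ and points $a\in V\setminus W$, $b\in W\setminus V$. Choose $m$ with $a_m\notin W_m$ and $b_m\notin V_m$. Then choose $n\ge m$ with $2^{-n}$ smaller than both $\operatorname{dist}(a_m,W_m)$ and $\operatorname{dist}(b_m,V_m)$.

From coordinate $m$ onward, the projections of $V$ and $W$ are proper arcs. Lift $V_{n+1}$ and $W_{n+1}$ to intersecting intervals $\tilde V,\tilde W$. They contain lifts $\tilde a,\tilde b$ of $a_{n+1},b_{n+1}$, and by symmetry we may assume $\tilde a<\tilde b$.

The intervals $p_n(\tilde V)$ and $p_n(\tilde W)$ have length less than 1. By (ii), $p_n$ is $\varepsilon_n$-crooked on $\tilde V\cup\tilde W$. With (6), this gives $\tilde a\le s\le t\le\tilde b$ such that $p_{m,n+1}(s)$ is within $2^{-n}$ of $b_m$, and $p_{m,n+1}(t)$ is within $2^{-n}$ of $a_m$.

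Thus $s\notin\tilde V$ and $t\notin\tilde W$. But then $s\in\tilde W$, so $t\in[s,\tilde b]\subset\tilde W$, a contradiction. Since the bonding maps have degree one, $X$ is a pseudo-circle.

### 4.2. The minimal map

Let
$$\Lambda=\{(x,x')\in X^2:(x_n,x'_n)\in R_n\text{ for all }n\}.$$
By (i), replacing each $R_n$ by its closure does not change this set. So $\Lambda$ is closed.

Fix $x\in X$. Any $x'\in X$ with $x'_N=x_N+\alpha$ satisfies the conditions for $n\le N$. By compactness, $(x,x')\in\Lambda$ for some $x'$. By (i), each $x'_n$ is within $\varepsilon_n$ of $p_n(x_{n+1}+\alpha)$, so $x'$ is unique by (7). Therefore $\Lambda$ is the graph of a continuous map $f:X\to X$. If $S$ is invertible, the last inequality of (i) shows in the same way that $f$ is injective.

The $(n+1)$-st coordinates of any forward orbit lift to an $R_{n+1}$-word. By (iii), the $n$-th coordinates are $\varepsilon_n$-dense. This holds for every $n$, so by (6) the orbit is dense in every coordinate, and hence in $X$. Thus $f$ is minimal, and in particular onto.

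### 4.3. The equivalence

By the Borel–Cantelli lemma, the set $Y_1=\bigcup_n\bigcap_{k\ge n}G_k$ is full. For $y\in Y_1$ we have $p_n\phi_{n+1}(y)=\phi_n(y)$ for all large $n$. Let $\Phi(y)$ be the point of $X$ with
$$\Phi(y)_n=\phi_n(y)\quad\text{for all large }n .$$
The map $\Phi$ is Borel. It is injective by the last part of (iv), because the mesh of $\mathcal Q_n$ tends to zero. Since the $\phi_n$ are codes, $f\Phi(y)=\Phi(Sy)$ whenever $y,Sy\in Y_1$.

The points $y_1,y_2,y_3$ lie in $Y_1$. If $S$ is noninvertible, then $\Phi(y_1)$ and $\Phi(y_2)$ are distinct points with the same image. So $f$ is noninvertible.

The set $Y_0=\bigcap_{k\ge0}S^{-k}Y_1$ is full and forward invariant. By the Lusin–Souslin theorem, $\Phi$ is a Borel isomorphism from $Y_0$ onto a Borel set $X_0$. Hence $\Phi_*:M(S)\to M(f)$ is affine and injective.

For $m\le n$ and $\mu\in M(S)$,
$$\big\|(\Phi_*\mu)_m-(p_{m,n}\phi_n)_*\mu\big\|\le2\sum_{k\ge n}\varepsilon_k\le2^{-n}. \tag{8}$$
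So each map $\mu\mapsto(\Phi_*\mu)_m$ is a uniform limit of continuous maps. Thus $\Phi_*$ is continuous and its image is compact.

Let $\nu\in M(f)$, and let $L$ be given by (iii) at stage $n$. By invariance, $\nu_n$ is the $\nu$-average of the empirical measures of the sequences $((f^kx)_n)_{k<L}$. By (iii) and convexity, $\nu_n$ is within $\varepsilon_n$ of $(\phi_n)_*\mu^{(n)}$ for some $\mu^{(n)}\in M(S)$. By (6) and (8),
$$\|\nu_m-(\Phi_*\mu^{(n)})_m\|\le2^{1-n}\qquad(m\le n).$$
Hence $\Phi_*\mu^{(n)}\to\nu$, and $\nu$ lies in the image of $\Phi_*$. So $\Phi_*$ is an affine homeomorphism onto $M(f)$, and $X_0$ is full. The systems $(X,f)$ and $(Y,S)$ are equivalent.

## 5. Realization in the annulus

**Lemma 5.** *Let $p$ be a section of a rule $R$, and let $\varepsilon>0$. There is a homeomorphism $H=(H^1,H^2)$ of $\mathbb R^2$, commuting with $(x,t)\mapsto(x+1,t)$, such that:*

- *$H$ is the identity for $|t|\ge\varepsilon$;*
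- *$H^1(x,0)=p(x)$;*
- *$H^1(\cdot,t)$ is a section of $R$ for every $t$.*

*Proof.* Take $c>\max|p(x)-x|$ and put
$$Q(x,t)=\operatorname{med}\big(x+t-c,\ p(x),\ x+t+c\big)+\lambda t .$$
For $\lambda=0$, each $Q(\cdot,t)$ is a section, because $R$ is closed under $\vee$ and $\wedge$. By compactness this remains true for $|t|\le2c$ and a small $\lambda>0$, which we fix. For $|t|\ge2c$, the map $Q(\cdot,t)$ is a translation $x\mapsto x+\zeta(t)$, so it is also a section.

Extend $\zeta$ linearly over $[-2c,2c]$. Then $\zeta$ and all the maps $Q(x,\cdot)$ are increasing homeomorphisms of $\mathbb R$, and $\zeta(0)=0$. Hence
$$H'(x,t)=\big(Q(x,t),\,Q(x,t)-x\big),\qquad H''(x,t)=\big(x+\zeta(t),\,\zeta(t)\big)$$
are homeomorphisms of $\mathbb R^2$. They agree for $|t|\ge2c$, so $H'\circ(H'')^{-1}$ is the identity outside a horizontal strip.

The first coordinate of this composition at $(x,s)$ is $Q(x-s,\zeta^{-1}(s))$. This is a section as a function of $x$, and it equals $p(x)$ at $s=0$. Conjugating by a vertical scaling makes the strip as thin as required. ∎

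By (i), $p_n$ is a section of $R_n$. At the end of stage $n$, let $H_n$ be given by Lemma 5 for $p_n,R_n,\varepsilon_n$. It induces a homeomorphism of $\mathbb A$ supported in
$$\mathbb A_n=\mathbb T\times[-\varepsilon_n,\varepsilon_n].$$
Write
$$\Psi_{m,n}=H_m\circ\dots\circ H_{n-1},\qquad \Psi_n=\Psi_{0,n},\qquad \omega_{m,n}=2^{m-n}\varepsilon_m .$$
We use the maximum metric on the cover $\mathbb R\times[-1,1]$. When choosing $\varepsilon_n$, we require in addition that $\varepsilon_n<\varepsilon_{n-1}$ and
$$|z-z'|\le\varepsilon_n\ \Longrightarrow\ |\Psi_{m,n}z-\Psi_{m,n}z'|\le\omega_{m,n}\qquad(m\le n). \tag{9}$$
This is automatic for $m=n$, and possible by uniform continuity for $m<n$.

Let $m<n$ and $|s|,|s'|\le\varepsilon_n$. The point $H_{n-1}(a,0)$ is within $\varepsilon_{n-1}$ of $(p_{n-1}(a),0)$. So (9) gives
$$|\Psi_{m,n}(a,s)-\Psi_{m,n-1}(p_{n-1}(a),0)|\le3\omega_{m,n}. \tag{10}$$
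If $(a,b)\in R_n$, then $|p_{n-1}(b)-p_{n-1}(a+\alpha)|<\varepsilon_{n-1}$ by (i). Using (10) twice and (9) once, we get
$$|\Psi_{m,n}(b,s')-\Psi_{m,n}(a+\alpha,s)|\le8\omega_{m,n}. \tag{11}$$
If $S$ is invertible, the same bound holds for $|\Psi_{m,n}(b-\alpha,s')-\Psi_{m,n}(a,s)|$.

**The map $F$.** Put $F_{m,n}=\Psi_{m,n}T_\alpha\Psi_{m,n}^{-1}$. For $m<n$, compare $F_{m,n+1}$ and $F_{m,n}$ at the point $\Psi_{m,n+1}(x,t)$. They agree there if $|t|\ge\varepsilon_n$. Otherwise write
$$H_n(x,t)=(a,s),\qquad H_n(x+\alpha,t)=(b,s').$$
Then $(a,b)\in R_n$ by Lemma 5, and the two values are the points compared in (11). Hence
$$\sup|F_{m,n+1}-F_{m,n}|\le8\omega_{m,n}. \tag{12}$$
So $F_{0,n}$ converges uniformly to a continuous surjection $F$ of $\mathbb A$. If $S$ is invertible, the same comparison at $\Psi_{m,n+1}(x+\alpha,t)$ shows that the inverses converge uniformly too. Then $F$ is a homeomorphism.

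**The embedding.** The annuli $\Psi_n(\mathbb A_n)$ are nested. Let $P$ be their intersection. By (10), the limit
$$j(x)=\lim_n\Psi_n(x_n,0)$$
is uniform on $X$ and defines a continuous map $j:X\to P$. Also by (10), $\Psi_m^{-1}j(x)$ is within $3\varepsilon_m$ of $(x_m,0)$. So $j$ is injective by (7).

Given $z\in P$ and $n$, write $z=\Psi_n(a,s)$ with $|s|\le\varepsilon_n$, and choose $x\in X$ with $x_n=a$. By (9) and (10), $z$ is within $4\omega_{0,n}$ of $j(x)$. Since $j(X)$ is compact, $j(X)=P$.

By (11), the point $F_{0,n}\Psi_n(x_n,0)=\Psi_n(x_n+\alpha,0)$ is within $8\omega_{0,n}$ of $\Psi_n((fx)_n,0)$. Hence $F\circ j=j\circ f$. Together with Section 4, this proves items 1–3 of Theorem A.

**The complement of $P$.** For $k\ge n$ we have $\Psi_k=\Psi_n$ outside $\mathbb A_n$. So these maps define a homeomorphism from $\{t\neq0\}$ onto $\mathbb A\setminus P$ that conjugates $T_\alpha$ to $F$. In particular $F^{-1}(P)=P$.

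**The rotation number.** Let $m\ge1$. By Lemma 5 and (i), the horizontal displacement of $F_{m,m+1}=H_mT_\alpha H_m^{-1}$ on the cover is everywhere within $\varepsilon_{m-1}$ of $\alpha$. By (12), the displacement of $\Psi_m^{-1}F\Psi_m=\lim_nF_{m,n}$ is within $\varepsilon_{m-1}+8\varepsilon_m$ of $\alpha$.

The map $\Psi_m$ is at bounded distance from the identity, so conjugating by it does not change asymptotic mean displacements. Letting $m\to\infty$ shows that every point has rotation number $\alpha$. This proves item 4.

**The fibres.** Let $z\in P$, and let $\Delta_r$ be the closed ball of small radius $r$ about $z$. For large $n$,
$$F^{-1}(z)\subset F_{0,n}^{-1}(\Delta_r)\subset F^{-1}(\Delta_{2r}).$$
The middle set is a continuum. So $F^{-1}(z)$ is a Hausdorff limit of continua, and hence is connected. It is a proper subset of $P$ because $f$ is onto. Therefore it is a point or a pseudo-arc. This completes the proof of Theorem A. ∎

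## 6. Proofs of Corollary B and Theorem C

We use a standard coding. Suppose a system $(Z,T)$ has finite Borel partitions of mesh tending to zero whose boundaries are null for all invariant measures. Take the closure of the set of itineraries with respect to all these partitions, using two-sided itineraries if $T$ is invertible. The shift on this closure is a zero-dimensional extension of $T$.

The factor map is one-to-one over the full set of points whose orbits avoid the boundaries. So the extension is equivalent to $T$. It has no periodic points if $T$ has none.

*Proof of Corollary B.*

(1) If $S$ is noninvertible, apply Theorem A. Otherwise fix $y_0\in Y$ and put
$$Y'=(Y\times\{0\})\cup\{z_k:k\ge1\},\qquad z_k=(S^{-k}y_0,1/k).$$
Extend $S$ by $z_{k+1}\mapsto z_k$ and $z_1\mapsto(y_0,0)$. This is a noninvertible zero-dimensional system without periodic points. The added points are null for every invariant measure, so it is equivalent to $S$. Apply Theorem A to it.

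(2) By [J, Kr], an invertible ergodic transformation of a nonatomic standard probability space is isomorphic to a strictly ergodic homeomorphism of a Cantor set. By [R], a transformation that need not be invertible is isomorphic to a strictly ergodic map of a compact metric space. Small partitions with null boundaries exist for any single measure, so the coding above gives a zero-dimensional uniquely ergodic model without periodic points. Apply (1) and Theorem A.

(3) There are mixing automorphisms of every entropy in $[0,\infty]$. Apply (2) to them. The invariant measure of a minimal map has full support, so the resulting maps are topologically mixing. By [D1], every nonempty metrizable Choquet simplex is the simplex of invariant measures of an infinite minimal subshift. Apply (1) and Theorem A to this subshift.

(4) Apply (2) to the one-sided $(\frac12,\frac12)$ Bernoulli shift, obtaining a map $f$ with invariant measure $\nu$. Changing the first symbol preserves the Bernoulli measure, moves every point, and does not change its image under the shift. Hence $f^{-1}(f(x))$ is nondegenerate for $\nu$-almost every $x$. By invariance, $f^{-1}(z)$ is nondegenerate for $\nu$-almost every $z$. By item 5 of Theorem A, it is a pseudo-arc.

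(5) One direction is Theorem A. Conversely, a homeomorphism without periodic points of a finite-dimensional compact metric space has a basis of open sets whose boundaries are null for all invariant measures [Ku, L]. So the coding above applies to every minimal homeomorphism of the pseudo-circle. ∎

*Proof of Theorem C.* Proposition 4 has the following variant. Let $d\ge1$ be an integer and $\mathbb T'=\mathbb R/d^{-1}\mathbb Z$. Suppose that $R$ is invariant under translation by $(1/d,1/d)$, that it lies in the strip $|b-a-\alpha|<1/(4d)$, and that $\phi$ takes values in $\mathbb T'$. Then (i)–(iv) hold with density, discrepancy and the equation $p\circ\phi'=\phi$ read in $\mathbb T'$. The lift $p$, the rule $R'$ and the code $\phi'$ still refer to $\mathbb T$.

Indeed, $\phi$-words are now determined up to translation by $d^{-1}\mathbb Z$. We normalize them using $[A/2,A/2+1/d)$, and read the letters of $R$-words modulo $1/d$. Inequality (2) still holds, and the rest of the proof is unchanged.

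Given degrees $d_n$, put $\alpha_0=\alpha$ and $\alpha_{n+1}=\alpha_n/d_n$. Run the construction of Section 4 with $R_n$ a rule for the angle $\alpha_n$, and with $\phi_n$ of drift $\varepsilon_n\delta_n/(400d_n)$. Dividing $R_n$ and $\phi_n$ by $d_n$ gives data for the variant, with angle $\alpha_{n+1}$ and tolerance $\varepsilon_n/d_n$.

Let $p$ and $R_{n+1}$ be its output, and put $p_n=d_n\,p$. This induces a circle map of degree $d_n$ that satisfies (i)–(iv) for $R_n$, $\phi_n$ and $\varepsilon_n$, with $\alpha_{n+1}$ in place of $\alpha$ in (i). Sections 4.1–4.3 use only these properties and the surjectivity of the bonding maps, apart from identifying the degrees. They show that the inverse limit is the pseudo-solenoid with degrees $d_n$, and that it carries the required map. ∎
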